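\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\silt}{\mathbf{silt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
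\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fr}{\mathfrak r}
\newcommand{\me}{\mathbf e}
\newcommand{\hH}{\widehat H}

\title{The classification of silting-discrete graded skew-gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the perfect derived category of a graded skew-gentle algebra is silting-discrete, without assuming smoothness or properness. Apart from a sign condition at the punctures of the associated orbifold surface, the only obstruction is a simple closed curve of winding number zero that is not parallel to a fully wrapped puncture. For smooth and proper algebras this proves a conjecture of Chang, Jin, Schroll and Wang. The base field is algebraically closed of arbitrary characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

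Silting objects generalize tilting objects, and they control mutations and $t$-structures in triangulated categories \cite{AI12}. A triangulated category is \emph{silting-discrete} \cite{Ai13} if it has silting objects and only finitely many of them lie between any two given ones. For a finite-dimensional algebra this has strong consequences: all silting objects are connected by mutation, and every pre-silting object can be completed to a silting object \cite{Ai13,AM17}. The property is hard to verify, because it amounts to the $\tau$-tilting finiteness of the endomorphism algebras of all silting objects at once \cite{AM17}.

Gentle and skew-gentle algebras \cite{GP99} are a natural testing ground, since their derived categories are described by surfaces with line fields \cite{HKK17,LP20,QZZ22,BSW24}. Chang, Jin, Schroll and Wang proved that a homologically smooth and proper graded gentle algebra is silting-discrete if and only if its surface has genus zero and carries no simple closed curve of winding number zero \cite[Theorem 1.2]{CJSW25}. For graded skew-gentle algebras they showed that these conditions are necessary, as is the presence of at most one orbifold point \cite[Theorem 1.3]{CJSW25}. They conjectured the converse. Their proof for gentle algebras does not extend, as the endomorphism algebra of a silting object need not be skew-gentle. Other known cases are derived-discrete algebras \cite{BPP16,YY21,AH24}, locally finite non-positively graded gentle one-cycle algebras \cite{FX26}, and acyclic graded path algebras \cite{Fu26}.

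We prove the conjecture as part of a classification that covers all graded skew-gentle algebras. In this generality the surface $S$ of an algebra $A$ has four kinds of \emph{holes}: boundary components, orbifold points, $\bullet$-punctures and $\circ$-punctures. The $\bullet$-punctures are fully wrapped, and they occur when $A$ is not proper. The $\circ$-punctures are fully stopped, and they occur when $A$ is not smooth. For a hole $h$ put $m_h=\omega_\eta(\partial_h)+2$, where $\omega_\eta(\partial_h)$ is the winding number around $h$. We need the following sign condition.
\begin{enumerate}
\item[(P)] $m_h\ge 2$ for every $\bullet$-puncture $h$, and $m_h\le 1$ for every $\circ$-puncture $h$.
\end{enumerate}
It is vacuous if $A$ is smooth and proper, and it is automatic if $A$ is non-positively graded.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $A$ be a connected graded skew-gentle algebra, not necessarily smooth or proper, with graded surface $(S,\eta)$. The following are equivalent.
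\begin{enumerate}
\item $\per(A)$ is silting-discrete.
\item Condition {\rm(P)} holds, and every simple closed curve of winding number zero is parallel to a $\bullet$-puncture.
\item Condition {\rm(P)} holds, $S$ has genus zero, and
\[\sum_{h\in J}m_h\neq 2\]
for every set $J$ of holes such that neither $J$ nor its complement consists of a single $\bullet$-puncture.
\end{enumerate}
\end{theorem}

The existence of a silting object is part of (1) and is not assumed. Already for ungraded gentle algebras, the theorem extends the criterion of \cite{CJSW25} to infinite global dimension. When there are no punctures, we obtain the conjecture.

\begin{theorem}[Corollary \ref{cor:smooth}]\label{thm:conj}
Let $A$ be a connected, homologically smooth and proper graded skew-gentle algebra. Then $\per(A)$ is silting-discrete if and only if $S$ has genus zero, at most one orbifold point, and no simple closed curve of winding number zero.
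\end{theorem}

Our proof does not examine endomorphism algebras, and it does not use the classification of indecomposable objects. Following Burban and Drozd \cite{BD17}, and \cite{QZZ22} in the graded case, we write a perfect complex as a complex over a hereditary algebra together with a gluing. The gluing of a pre-silting complex is generic, and a degeneration argument puts it in a normal form given by curves. Generic modules are related to laminations in a similar spirit in \cite{GLS20,Ge23}. The curves have no crossings, because a crossing gives morphisms of degrees $n$ and $1-n$; these are versions of the graph and quasi-graph maps of \cite{ALP16}. Infinitely many such curves in a bounded range of degrees accumulate on an infinite leaf. We close this leaf up, as is usual for laminations, and obtain a simple closed curve of winding number zero. Conversely, such a curve supports infinitely many pairwise orthogonal objects, which rules out silting-discreteness. Infinite families are used as an obstruction in a similar way in \cite{Fu26}.

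Section \ref{sec:prelim} fixes the setting. Section \ref{sec:presilting} gives the normal form of pre-silting complexes. In Section \ref{sec:main} we prove the necessary and the sufficient part of Theorem \ref{thm:intro}. Section \ref{sec:special} treats special cases, including Theorem \ref{thm:conj}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Bbbk$ is an algebraically closed field of any characteristic. Modules are right modules and paths are composed from left to right. Graded algebras are regarded as dg algebras with zero differential.

\subsection{Silting-discreteness}
Let $\T$ be a triangulated category. Write $X\ge Y$ if $\Hom(X,Y[n])=0$ for all $n>0$. An object $M$ is \emph{pre-silting} if $M\ge M$, and \emph{silting} if moreover $\thick M=\T$. We identify silting objects with the same additive closure. They then form a poset $(\silt\T,\ge)$ \cite[Theorem 2.11]{AI12}. We call $\T$ \emph{silting-discrete} if $\silt\T\ne\emptyset$ and every interval $[M,N]=\{X\in\silt\T\mid M\ge X\ge N\}$ is finite. We use the following facts, in which $M$ is silting.
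\begin{enumerate}
\item[(S1)] For all $X,Y$ we have $\Hom(X,Y[n])=0$ for $n\gg0$ \cite[Proposition 2.4]{AI12}.
\item[(S2)] If $M\ge X$, then $X\in\add M*\cdots*\add M[r]$ for some $r\ge 0$. If also $X\ge M[\ell]$, one can take $r=\ell$. These subcategories are closed under summands \cite[Propositions 2.7 and 2.8]{IY18}.
\item[(S3)] Let $\T$ be Krull--Schmidt, and let $M=M'\oplus M''$ be basic with $M'$ indecomposable. If $M^*$ is the cone of a left $\add M''$-approximation of $M'$, then $M^*\oplus M''$ is silting and strictly smaller than $M$ \cite[Theorem 2.31 and Proposition 2.33]{AI12}.
\end{enumerate}
We also use silting reduction.
\begin{enumerate}
\item[(S4)] Let $\T$ be linear over a commutative ring, with finitely generated Hom-modules, and suppose that $\Hom(X,Y[n])=0$ for all $X,Y$ and $n\gg 0$. If $P$ is pre-silting, then the silting subcategories of $\T$ containing $P$ correspond bijectively to those of $\T/\thick P$ \cite[Theorem 3.7]{IY18}.
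\end{enumerate}

\subsection{Graded skew-gentle algebras}\label{ss:algebras}
Let $Q$ be a finite graded quiver whose arrows are divided into \emph{ordinary arrows} and \emph{special loops}. Special loops have degree $0$, and there is at most one at each vertex. Let $I'$ be a set of paths consisting of two ordinary arrows, and put $I''=I'\cup\{\epsilon^2\mid\epsilon\text{ special}\}$. Assume that at most two arrows start and at most two arrows end at each vertex. Assume also that each arrow $\alpha$ has at most one successor $\beta$ with $\alpha\beta\in I''$ and at most one with $\alpha\beta\notin I''$, and likewise for predecessors. Then
\[A=\Bbbk Q/\langle I',\ \epsilon^2-\epsilon\mid \epsilon\text{ special}\rangle\]
is a \emph{graded skew-gentle algebra}. We allow $A$ to be infinite-dimensional.

Split each vertex without a special loop into two \emph{sides} $s\neq\iota s$, so that a path $\alpha\beta$ through it avoids $I'$ exactly when $\alpha$ and $\beta$ meet at the same side. A vertex with a special loop gives one \emph{special side} $s=\iota s$. The sides and the ordinary arrows form a graded quiver $\Gamma$, which is a disjoint union of linearly oriented quivers and oriented cycles. We have $\alpha\beta\in I'$ if and only if $\alpha$ ends at some side $s$ and $\beta$ starts at $\iota s$. So $(\Gamma,\iota)$ determines $A$.

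Put $H=\Bbbk\Gamma$. Let $W=\bigoplus_s W_s$ be a finite-dimensional graded space indexed by the sides. A \emph{gluing} of $W$ is an endomorphism $\theta$ of degree $0$ with $\theta W_s\subseteq W_{\iota s}$, such that on $W_s$ we have $\theta^2=1$ if $s\ne\iota s$, and $\theta^2=\theta$ if $s=\iota s$. Write $W\otimes H=\bigoplus_sW_s\otimes e_sH$. An $H$-linear map $f\colon W\otimes H\to W'\otimes H$ has a \emph{constant term} $\bar f\colon W\to W'$, obtained by discarding all non-trivial paths. We call $f$ a \emph{morphism} $(W,\theta)\to(W',\theta')$ if $\theta'\bar f=\bar f\theta$.

The algebra $A$ is the graded endomorphism algebra of one such pair; compare \cite{BD17,QZZ22}. Take $W_s=\Bbbk$ on non-special sides, with $\theta$ exchanging $W_s$ and $W_{\iota s}$. Take $W_s=\Bbbk^2$ and $\theta=\mathrm{diag}(1,0)$ on special sides. Send each special loop to $\mathrm{diag}(1,0)$, and an ordinary arrow $\alpha\colon s\to s'$ to $u_s\alpha v_{s'}$. Here $u_s=\binom{1}{-1}$ and $v_s=(1\ 1)$ for special $s$, and $u_s=v_s=1$ otherwise. The relations hold, and the paths of $Q$ with no subpath in $I''$ are sent to a basis. It follows that, for a vertex $i$ and $e=1-e_i$, the algebra $eAe$ is again graded skew-gentle. Its quiver $\Gamma$ is obtained by deleting the sides of $i$ and composing the arrows through them.

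A \emph{relation path} is a path $\alpha_1\cdots\alpha_r$ of ordinary arrows, $r\ge1$, with $\alpha_j\alpha_{j+1}\in I'$ for all $j<r$. Its \emph{weight} is $\sum_j(1-|\alpha_j|)$. It is \emph{closed} if also $\alpha_r\alpha_1\in I'$.

Let $\fr$ be the ideal generated by the ordinary arrows, and put $\bar A=A/\fr$. As a right module, $\fr$ is the direct sum of the modules $\alpha A$, together with a second copy $\epsilon\alpha A$ whenever $\alpha$ starts at a special loop $\epsilon$. If $\alpha$ ends at $j$, the kernel of $e_jA\to\alpha A$ is $\beta A$ if $\alpha\beta\in I'$, and is zero if there is no such $\beta$. This gives the following.
\begin{enumerate}
\item[(R)] The module $e_i\bar A$ has a semi-projective resolution whose differential has entries in $\fr$. Its terms are $e_iA$ and, for each relation path from $i$ to $j$ of weight $w$, one or two copies of $e_jA[w]$.
\end{enumerate}

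\subsection{Surface models}\label{ss:surface}
We recall the surface of $A$ \cite{HKK17,LP20,QZZ22,BSW24}. For each component of $\Gamma$ take an oriented polygon whose sides are the vertices of that component, in the order given by the arrows. For a linear component the polygon has one more edge, which will lie on the boundary. For a cycle the polygon contains a \emph{$\bullet$-puncture}. Glue $s$ to $\iota s$, reversing the orientation. A special side is thereby folded at its midpoint, which becomes an \emph{orbifold point}. The sides become a system of arcs $\Delta^*$, one for each vertex of $Q$. The corners become the \emph{$\circ$-points}. Those in the interior are the \emph{$\circ$-punctures}, and they correspond to the primitive closed relation paths up to rotation.

Let $S$ be the resulting surface with all punctures and orbifold points removed, and let $g$ be its genus. The grading defines a line field $\eta$ on $S$. Suppose that $\Delta^*$ cuts a closed curve $\gamma$ into segments, each of which follows a non-trivial path $p_j$ of $\Gamma$ forwards or backwards around its polygon. Then the winding number of $\gamma$ is
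\begin{equation}\label{eq:winding}
\omega_\eta(\gamma)=\sum_j\pm(1-|p_j|),
\end{equation}
where the sign records the direction. We orient the curves $\partial_h$ around the holes so that the Poincar\'e--Hopf formula reads
\begin{equation}\label{eq:PH}
\sum_hm_h=4-4g,\qquad m_h=\omega_\eta(\partial_h)+2 .
\end{equation}
Then $m_h=1$ at an orbifold point, $m_h=2-c$ at a $\bullet$-puncture whose cycle has degree $c$, and $m_h=2-w$ at a $\circ$-puncture whose relation path has weight $w$. Thus (P) says that every cycle of $\Gamma$ has degree $\le0$ and every closed relation path has weight $\ge1$.

\subsection{Completion}
For each side on a cycle of $\Gamma$ of degree $0$, take the path going once around that cycle. Let $z$ be the sum of these paths, which is $0$ if there are none. It is central in $H$, and hence gives a central element of $A$. Every graded piece of $H$ and of $A$ is a finitely generated $\Bbbk[z]$-module. Put
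\[R=\Bbbk[[z]],\qquad \Lambda=A\otimes_{\Bbbk[z]}R,\qquad \hH=H\otimes_{\Bbbk[z]}R .\]
If $\Gamma$ has no cycle of degree $0$, for instance if $A$ is proper, then $\Lambda=A$ and the next proposition is not needed. Its proof is a patching argument in the style of \cite{BL95}.

\begin{proposition}\label{prop:completion}
The functor $X\mapsto\widehat X=X\otimes_{\Bbbk[z]}R$ induces an isomorphism of posets $\silt\per(A)\cong\silt\per(\Lambda)$.
\end{proposition}
\begin{proof}
By Section \ref{ss:algebras}, the localization $A_z$ is a finite product of graded matrix algebras over $\Bbbk[z^{\pm1}]$. So $\per(A_z)$ and $\per(\Lambda_z)$ are products of copies of $\per(\Bbbk[z^{\pm1}])$ and $\per(\Bbbk((z)))$, respectively. In each factor, the silting objects are the non-zero free modules placed in a single degree.

Flat base change preserves silting objects. If $M,M'\in\per(A)$ are silting, then $\Hom(M,M'[n])$ is a finitely generated $\Bbbk[z]$-module whose localization at $z$ is free. If its completion vanishes, it is a torsion module equal to its localization, and so it is zero. Hence $M\ge M'$ if and only if $\widehat M\ge\widehat{M'}$.

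Now let $N\in\per(\Lambda)$ be silting. Choose a silting object $N'\in\per(A_z)$ with $N'\otimes R\cong N_z$, and define $M\in\D(A)$ by a triangle $M\to N\oplus N'\to N_z\to M[1]$. Then $M_z\cong N'$. The map $\widehat M\to N$ becomes invertible both after inverting $z$ and after taking the cone of $z$, so it is invertible. For $X\in\D(A)$, the exact sequence $0\to\Bbbk[z]\to R\oplus\Bbbk[z^{\pm1}]\to\Bbbk((z))\to0$ gives a triangle
\[\RHom_A(M,X)\to\RHom_\Lambda(N,\widehat X)\oplus\RHom_{A_z}(N',X_z)\to\RHom_{\Lambda_z}(N_z,\widehat X_z)\to .\]
Thus $M$ is compact. Since $R\times\Bbbk[z^{\pm1}]$ is faithfully flat over $\Bbbk[z]$, it follows that $M$ is pre-silting, and that $\RHom_A(M,X)=0$ implies $X=0$. So $M$ is silting in $\per(A)$.
\end{proof}

\section{Pre-silting complexes and their diagrams}\label{sec:presilting}

In this section we work over $\Lambda$.

\subsection{Minimal complexes}
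Every finitely generated graded projective $\Lambda$-module is a sum of shifts of indecomposable summands of $\Lambda$. Every pair $(W,\theta)$ is a sum of shifts of summands of the pair described in Section \ref{ss:algebras}. So the two categories are equivalent, with $\hH$ in place of $H$. A dg $\Lambda$-module whose underlying module is finitely generated projective can therefore be written as $(Y,\theta)$, where $Y=W\otimes\hH$ carries a differential $d$. We call it \emph{minimal} if $\bar d=0$.

\begin{definition}
An \emph{end} $x$ is an element equipped with a side $s_x$, a degree $|x|\in\Z$, and a \emph{slope} $\tau(x)\in\{0\}\cup\{\pm1/\ell\mid\ell\ge1\}$. A \emph{chord} is a pair of ends $x,\sigma x$ with $\tau(x)=1/\ell=-\tau(\sigma x)$, such that $\Gamma$ has a path $p_x$ of length $\ell$ from $s_{\sigma x}$ to $s_x$, and
\begin{equation}\label{eq:chord}
|x|+1=|\sigma x|+|p_x| .
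\end{equation}
We put $\sigma\sigma x=x$. Two chords, possibly equal, \emph{overlap} if their paths can be written as $uv$ and $vu'$ with $u,v,u'$ all non-trivial.

A \emph{diagram} is a set $E$ of ends, together with a partition of the ends of non-zero slope into chords and a degree-preserving involution $\pi$ with $s_{\pi x}=\iota s_x$. It is \emph{connected} if the graph with edges $\{x,\sigma x\}$ and $\{x,\pi x\}$ is connected.
\end{definition}

Note that $s_x$ and $\tau(x)\ne0$ determine $s_{\sigma x}$ and $|\sigma x|-|x|$. We write $E_s$ for the set of ends on the side $s$, and $E^n_s$ for those of degree $n$.

\begin{lemma}\label{lem:minimal}
The category $\per(\Lambda)$ is Krull--Schmidt, with finitely generated Hom-modules over $R$. Each object is represented by a minimal K-projective dg module $(Y,\theta)$. One may assume that $W$ has a basis $E$ of ends, with those of non-zero slope grouped into chords, such that $dx=\sigma x\cdot p_x$ if $\tau(x)>0$, and $dx=0$ otherwise.
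\end{lemma}
\begin{proof}
Each object is a summand in $\D(\Lambda)$ of an iterated extension $X$ of shifts of $\Lambda$. The chain endomorphisms of $X$ form a module-finite $R$-algebra that surjects onto $\End_{\D(\Lambda)}(X)$, so idempotents lift. This gives the first assertion and a K-projective representative. Splitting off contractible summands makes it minimal.

The algebra $\hH$ is graded hereditary, so $Y=Y'\oplus\ker d$ with both summands projective. Each non-zero entry of the matrix of $d\colon Y'\to\ker d$ is a non-trivial path times a unit of $R$. An entry with a shortest path divides all entries in its row and column, so we can clear them. Repeating this gives the basis.
\end{proof}

We say that $X=(Y,\theta)$ is \emph{bounded by $L$} if all its ends have degrees in $[-L,L]$. By minimality this means that $\Hom(X,\bar A[n])=0$ for $|n|>L$. So the objects bounded by $L$ are closed under extensions and summands.

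Fix $Y$ and $E$ as in Lemma \ref{lem:minimal}. Let $\fg=\bigoplus_s\End_\Bbbk(W_s)$, a graded algebra with matrix units $\me_{yx}\colon x\mapsto y$ for $s_x=s_y$. Taking constant terms is a homomorphism $H^*\End_{\hH}(Y)\to\fg$. Let $\fp$ be its image and $K$ its kernel.

\begin{lemma}\label{lem:chords}
\begin{enumerate}
\item The subalgebra $\fp$ is spanned by the $\me_{yx}$ with $\tau(x)>\tau(y)$ or $\tau(x)=\tau(y)=0$, and the elements $\me_{yx}+(-1)^{|y|-|x|}\me_{\sigma y,\sigma x}$ with $\tau(x)=\tau(y)\ne0$.
\item If two chords overlap, then $K^n\ne0$ for some $n>0$. If no chords overlap and no end has slope $0$, then $K=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $Y$ is the direct sum of complexes $C_x$ with $\tau(x)\ge0$, where $C_x$ is generated by $x$ and, if $\tau(x)>0$, by $\sigma x$. Let $\tau(x),\tau(y)>0$. Then $C_y$ is quasi-isomorphic to the module with basis the $\sigma y\cdot u$, where $u$ is a proper initial subpath of $p_y$. So $H^*\Hom(C_x,C_y)$ consists of the kernel and the cokernel of right multiplication by $p_x$, from the part of this module at $s_{\sigma x}$ to the part at $s_x$. It has the following basis:
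\begin{enumerate}[(a)]
\item the maps $\sigma x\mapsto\sigma y\cdot u$, $x\mapsto(-1)^n y\cdot u'$, for $p_y=uv$ and $p_x=vu'$ with $v$ non-trivial, where $n$ is the degree of the map;
\item the maps $\sigma x\mapsto0$, $x\mapsto\sigma y\cdot v$, for $p_x=uv$ and $p_y=vu'$ with $u,u'$ non-trivial.
\end{enumerate}
The constant term of such a map vanishes exactly when $u,v,u'$ are all non-trivial. The remaining constant terms are linearly independent, and they are the elements in (1) that involve no end of slope $0$. If $\tau(x)=0$, then $H^*\Hom(C_x,Y)=H^*(Y)e_{s_x}$, which contributes the $\me_{yx}$ with $\tau(y)\le0$. If $\tau(x)>0=\tau(y)$, right multiplication by $p_x$ is injective on the relevant part of $C_y$, and its cokernel contributes $\me_{yx}$ when $s_x=s_y$. This proves (1) and the second half of (2).

Finally, an overlap $p_y=uv$, $p_x=vu'$ gives a map $C_x\to C_y$ of type (a) and a map $C_y\to C_x$ of type (b), both in $K$. By \eqref{eq:chord} their degrees add up to $1$.
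\end{proof}

For gluings $\theta,\theta'$ put $\fc(\theta,\theta')=\{f\in\fg\mid\theta'f=f\theta\}$ and $\fc(\theta)=\fc(\theta,\theta)$. For $X=(Y,\theta)$, $X'=(Y,\theta')$ and $\fc=\fc(\theta,\theta')$, there is an exact sequence of complexes
\[0\to\Hom_\Lambda(X,X')\to\End_{\hH}(Y)\to\fg/\fc\to0,\]
whose last term has zero differential. Therefore
\begin{equation}\label{eq:hom}
H^n\Hom_\Lambda(X,X')=0\iff K^n=0,\quad\fp^n\cap\fc^n=0,\quad\fp^{n-1}+\fc^{n-1}=\fg^{n-1}.
\end{equation}
In particular, if $(Y,\theta)$ is pre-silting, then no chords overlap, and
\begin{equation}\label{eq:star}
\fp^0+\fc(\theta)^0=\fg^0,\qquad\fp^n\oplus\fc(\theta)^n=\fg^n\quad(n>0).
\end{equation}

\subsection{The generic gluing}
We attach a diagram to $(Y,\theta)$. Choose a total order on each $E_s^n$ such that, for ends in the same ordered set:
\begin{enumerate}
\item[(O1)] $x>y$ implies $\tau(x)\ge\tau(y)$;
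\item[(O2)] $x>y$ and $\tau(x)=\tau(y)\ne0$ imply $\sigma x<\sigma y$.
\end{enumerate}
For $s\ne\iota s$, let $\pi\colon E^n_s\to E^n_{\iota s}$ be the order-reversing bijection. For $s=\iota s$, let $r_0,r_1$ be the multiplicities of the eigenvalues $0,1$ of $\theta$ on $W_s^n$. Let $\pi$ exchange the $\min(r_0,r_1)$ smallest ends of $E^n_s$ with the $\min(r_0,r_1)$ largest, reversing their order, and fix the others. Thus:
\begin{enumerate}
\item[(O3)] $\pi$ reverses the order of the non-fixed ends, and on a special side the fixed ends lie between $x$ and $\pi x$ for every non-fixed $x$.
\end{enumerate}
For $a\in\Bbbk\setminus\{1\}$ we define a gluing $\theta_a$. On non-special sides put $\theta_ax=\pi x$. On special sides put
\[\theta_ax=\theta_a\pi x=a\,x+(1-a)\,\pi x\qquad\text{for }x<\pi x .\]
On the fixed ends let $\theta_a$ be the scalar $1$ if $r_1>r_0$, and $0$ otherwise. Then $\theta_a$ is conjugate to $\theta$ under the group $\mathbf G=(\fg^0)^\times$. Both the diagram and $\theta_a$ depend only on $Y$, the chosen orders and the graded ranks of $\theta$.

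\begin{lemma}\label{lem:borel}
Let $D=\bigsqcup_sD_s$ be a finite set of ends. Suppose that each $D_s$ is totally ordered and that $\pi$ satisfies {\rm(O3)}. Define $\theta_a$ as above, acting by $0$ or by $1$ on the fixed ends of each side. Then $\bigoplus_s\End_\Bbbk(\Bbbk D_s)$ is spanned by $\fc(\theta_a)$ and the $\me_{yx}$ with $x\ge y$.
\end{lemma}
\begin{proof}
Let $x<y$ lie on a non-special side. Then $\me_{yx}+\me_{\pi y,\pi x}\in\fc(\theta_a)$ and $\pi x>\pi y$, so $\me_{yx}$ is in the span.

On a special side we treat $\Hom(\Bbbk O,\Bbbk O')$ for two $\pi$-orbits $O,O'$. If both are fixed ends, every map commutes with $\theta_a$. For the other cases, note that the smaller end of a two-element orbit is not an eigenvector of $\theta_a$, since $a\neq1$.

If $O=O'=\{x<\pi x\}$, the allowed matrix units span a hyperplane that does not contain $\theta_a$.

If $O=\{x<\pi x\}$ and $O'$ lies between $x$ and $\pi x$, the allowed matrix units span the maps that kill $x$. As $x$ has a non-zero component in both eigenlines, a map commuting with $\theta_a$ can take any value on $x$.

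If $O'=\{y<\pi y\}$ and $O$ lies between $y$ and $\pi y$, the allowed matrix units span the maps into $\Bbbk y$. The $\pi y$-coordinate is non-zero on both eigenlines, so a map commuting with $\theta_a$ can have any $\pi y$-coordinate.
\end{proof}

Let $T=(\Bbbk^\times)^E\subseteq\mathbf G$ be the diagonal torus, and put $G=(\fp^0)^\times$. Elements of $G$ lift to automorphisms of $Y$. So $G$-conjugate gluings give isomorphic dg modules. They also satisfy \eqref{eq:star} simultaneously, as $\fp$ is a graded subalgebra.

\begin{lemma}\label{lem:generic}
Suppose that $\fp^0+\fc(\theta)^0=\fg^0$. Then for each $a\ne1$, the gluing $\theta$ is $G$-conjugate to $t\theta_at^{-1}$ for some $t\in T$. Any other gluing with this property and the same graded ranks is $G$-conjugate to $\theta$.
\end{lemma}
\begin{proof}
Let $C$ be the centralizer of $\theta_a$ in $\mathbf G$, and write $\theta=\gamma\theta_a\gamma^{-1}$. The hypothesis says that the map $G\times C\to\mathbf G$, $(u,c)\mapsto u\gamma c$, has surjective differential at $(1,1)$. So $G\gamma C$ contains a dense open subset of $\mathbf G$. Two such double cosets coincide, which is the second claim. For the first claim it suffices to show that $GTC$ also contains a dense open subset.

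Let $\rk(x)$ be the position of $x$ in its ordered set, and define $t\in T$ by $t_x=\lambda^{\rk(x)}$ for $\lambda\in\Bbbk^\times$. Let $x>y$. If $\tau(x)>\tau(y)$ or $\tau(x)=\tau(y)=0$, then $\me_{yx}\in t\fp^0t^{-1}$. Otherwise $\tau(x)=\tau(y)\ne0$ by (O1), and $t\fp^0t^{-1}$ contains
\[\me_{yx}+\lambda^{\rk(x)-\rk(y)+\rk(\sigma y)-\rk(\sigma x)}\,\me_{\sigma y,\sigma x}.\]
The exponent is positive by (O2). Apply Lemma \ref{lem:borel} in each degree. At $\lambda=0$, these elements span $\fg^0$ together with $\fc(\theta_a)^0$ and the diagonal matrices. So they do for some $\lambda\ne0$ as well. For this $\lambda$, the multiplication map $G\times T\times C\to\mathbf G$ has surjective differential at $(1,t^{-1},1)$.
\end{proof}

\subsection{Crossings}
\begin{definition}
A \emph{crossing} in a diagram is a sequence of pairs $(x_j,y_j)$, $0\le j\le2r+1$, of ends not fixed by $\pi$, with $s_{x_j}=s_{y_j}$, such that:
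\begin{enumerate}
\item $(x_{j+1},y_{j+1})=(\pi x_j,\pi y_j)$ for even $j$;
\item $\tau(x_j)=\tau(y_j)\ne0$ and $(x_{j+1},y_{j+1})=(\sigma x_j,\sigma y_j)$ for odd $j<2r+1$;
\item $\tau(x_0)>\tau(y_0)$ and $\tau(x_{2r+1})>\tau(y_{2r+1})$.
\end{enumerate}
\end{definition}
The pairs of a crossing are distinct. Indeed, the steps in (1) and (2) are partial involutions without fixed points on the set of pairs. The sequence alternates between them and starts at a pair where the second is undefined.

\begin{proposition}\label{prop:presilting}
The diagram of an indecomposable pre-silting object $(Y,\theta)$ is connected and has no overlaps and no crossings. The object is determined up to isomorphism by $Y$ and the graded ranks of $\theta$.
\end{proposition}
\begin{proof}
We have seen that there are no overlaps and that \eqref{eq:star} holds. Lemma \ref{lem:generic} gives the last claim, and allows us to assume that $\theta=t\theta_0t^{-1}$. This dg module splits according to the connected components of the diagram, so the diagram is connected.

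To exclude crossings, we first pass to characteristic zero. The space $\fp$ has a basis over $\Z$ that does not depend on the field. So does $\fc(\theta_0)$, because $\theta_0$ is diagonalizable over $\Z$ on the special sides and is a permutation on the others. Hence \eqref{eq:star} for $t\theta_0t^{-1}$ consists of equalities of dimensions, which do not depend on the field, and the non-vanishing of finitely many minors. These minors are Laurent polynomials in $t$ with integer coefficients. They are non-zero, so \eqref{eq:star} holds over $\C$ for some $t$, with the same ends and ranks. By Lemma \ref{lem:generic} over $\C$, it then holds for some $t\theta_{1/2}t^{-1}$.

Rescale the basis so that $t=1$. The description of $\fp$ in Lemma \ref{lem:chords} remains valid, with the signs replaced by non-zero scalars. The space $\fc=\fc(\theta_{1/2})$ is the centralizer of the map that equals $\theta_{1/2}$ on non-special sides and $2\theta_{1/2}-1$ on special sides. This map sends every non-fixed end $x$ to $\pi x$, and every fixed end to plus or minus itself. So for non-fixed $x,y$ on the same side, $\me_{yx}+\me_{\pi y,\pi x}$ lies in $\fc$, and every element of $\fc$ has equal coefficients at these two matrix units.

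Suppose that $(x_j,y_j)$ is a crossing, and put $n=|y_0|-|x_0|$. Then $|y_j|-|x_j|=n$ for all $j$. Choose non-zero scalars $c_0,c_1,\dots$ successively, so that in $f=\sum_jc_j\me_{y_jx_j}$ two terms joined by a $\pi$-step add up to an element of $\fc$, and two terms joined by a $\sigma$-step add up to an element of $\fp$. The first and last terms lie in $\fp$. Hence $0\ne f\in\fp^n\cap\fc^n$, and $n\le0$ by \eqref{eq:star}.

Now let $\psi_j$ be the linear form on $\fg^{-n}$ that takes the coefficient of $\me_{x_jy_j}$. Two such forms joined by a $\pi$-step agree on $\fc$. Two joined by a $\sigma$-step are proportional on $\fp$, with non-zero ratio. The first and last vanish on $\fp$. So some combination $\sum_jc'_j\psi_j$ with non-zero coefficients vanishes on $\fp^{-n}+\fc^{-n}$. Since $-n\ge0$, this contradicts \eqref{eq:star}.
\end{proof}

\section{Silting-discreteness of graded skew-gentle algebras}\label{sec:main}

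\begin{theorem}\label{thm:main}
For every connected graded skew-gentle algebra $A$, the three conditions of Theorem \ref{thm:intro} are equivalent. They are also equivalent to the silting-discreteness of $\per(\Lambda)$.
\end{theorem}

We first translate the curves in the theorem into diagrams. A \emph{simple band} is a non-empty finite connected diagram with no ends of slope $0$, no fixed ends and no overlaps, together with total orders on the sets $E_s$ that satisfy (O1)--(O3). Here ends of different degrees are compared too.

\begin{lemma}\label{lem:curves}
A simple band exists if and only if $S$ has a simple closed curve of winding number zero that is not parallel to a $\bullet$-puncture.
\end{lemma}
\begin{proof}
Given a simple band, place $E_s$ along the side $s$ in decreasing order. By (O3) we can do this so that the gluing of the sides identifies $x$ with $\pi x$. Draw each chord inside its polygon, following its path. Along a side we meet first the chords going backwards, by increasing length, and then those going forwards, by decreasing length. Parallel chords are nested by (O2), and there are no overlaps. So the chords can be drawn disjointly, and they form a simple closed curve. Its winding number is zero by \eqref{eq:winding} and \eqref{eq:chord}. The lifts of the polygons to the universal cover of $S$ are the vertices of a tree, in which a lift of the curve never backtracks. So the curve is not homotopic into a polygon, and in particular it is not parallel to a $\bullet$-puncture.

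Conversely, isotope a curve as in the statement so that it meets $\Delta^*$ minimally. It does meet $\Delta^*$, since a contractible curve has winding number $\pm2$. Suppose that some segment follows a trivial path. Then an innermost such segment cuts off a disc along an interval of one side. By minimality this interval contains an orbifold point. The two endpoints of the segment are then identified, so the curve surrounds that point and has winding number $\pm1$, a contradiction. Hence the segments define chords without overlaps, and the positions of their ends define orders satisfying (O1)--(O3). By \eqref{eq:winding}, we can assign degrees satisfying \eqref{eq:chord}.
\end{proof}

\subsection{The necessary part of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:signs}
If $\per(\Lambda)$ has a silting object $M$, then {\rm(P)} holds.
\end{lemma}
\begin{proof}
By (S1), $\Lambda^n=0$ for $n\gg0$. So the cycles of $\Gamma$ have degree $\le0$.

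The object $M$ defines a $t$-structure on $\D(\Lambda)$, in which $\D^{\le0}$ and $\D^{\ge0}$ are given by the vanishing of $\Hom(M,-[n])$ for $n>0$ and $n<0$, respectively \cite[Theorem 1.3]{HKM02}. The module $\bar A$ is bounded for it. Let $X_0\in\D^{\le0}$ be a shift of $\bar A$. Right $\add M$-approximations give triangles $X_{r+1}\to M_r\to X_r\to X_{r+1}[1]$ with all $X_r\in\D^{\le0}$. They combine to triangles $C_r\to X_0\to X_r[r]\to C_r[1]$ with $C_r$ perfect. For large $r$ we have $\Hom(X_r[r],X_0[n])=0$ for all $n\le0$. Hence $\bigoplus_{n\le0}\Hom(\bar A,\bar A[n])$ embeds in the finite-dimensional space $\bigoplus_n\Hom(C_r,X_0[n])$. By (R), only finitely many relation paths have weight $\le0$. Taking powers, we see that closed relation paths have positive weight.
\end{proof}

The next lemma adapts the mutation argument of \cite[Lemma 2.25 and Proposition 2.36]{AI12} and \cite[Theorem 2.15]{AM17}.

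\begin{lemma}\label{lem:family}
Let $M\in\per(\Lambda)$ be silting and $\ell\ge0$. Let $B_1,B_2,\dots$ be non-zero objects with $M\ge B_i\ge M[\ell]$, such that $\Hom(B_i,B_j[n])=0$ for all $i\ne j$ and all $n$. Then $[M,M[\ell]]$ is infinite.
\end{lemma}
\begin{proof}
Suppose that it is finite. After passing to a subsequence, the non-empty set $\{N\in[M,M[\ell]]\mid N\ge B_i\}$ does not depend on $i$. Let $N$ be a minimal element of it, chosen basic. Since $\add N$ cannot contain infinitely many pairwise orthogonal non-zero objects, some $B_j$ is not in $\add N$. Choose $i\ne j$ and put $Z=B_i\oplus M[\ell]$. Then $N\ge Z$ and $B_j\ge Z$.

By (S2) there are $r\ge1$ and triangles
\[X_{q+1}\xrightarrow{f_q}N_q\to X_q\to X_{q+1}[1]\qquad(0\le q<r),\]
with $X_0=B_j$, $N_q\in\add N$ and $0\ne X_r\in\add N$. After discarding isomorphic summands, we may assume that the $f_q$ lie in the radical. We have $\Hom(X_{r-1},Z[1])\cong\Hom(B_j,Z[r])=0$. So every map $X_r\to Z$ factors through the radical map $f_{r-1}$.

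Write $N=N'\oplus N''$, where $N'$ is an indecomposable summand of $X_r$. By the previous paragraph, $N'$ does not occur in the minimal right $\add N$-approximation of $Z$. Hence every map $N'\to Z$ factors through $\add N''$, and so through a left $\add N''$-approximation of $N'$. The cone $N^*$ of this approximation therefore satisfies $N^*\ge Z$. By (S3), $N^*\oplus N''$ is a smaller element of our set, a contradiction.
\end{proof}

\begin{lemma}\label{lem:band}
If {\rm(P)} holds and a simple band exists, then $\per(\Lambda)$ is not silting-discrete.
\end{lemma}
\begin{proof}
The chords of the band define a complex $Y$, and its orders define a gluing $\theta_0$. For $t\in T$ put $B_t=(Y,t\theta_0t^{-1})$.

\emph{Step 1: $B_t$ is K-projective and perfect.} As a graded module, $B_t$ is a sum of projective blocks, one for each orbit $\{x,\pi x\}$. A chord with $\tau(x)>0$ is a component of the differential from the block of $x$ to the block of $\sigma x$. These components form a cycle on the blocks. If the cycle is not oriented, then $B_t$ is an iterated extension of its blocks.

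Suppose that it is oriented. If all paths $p_x$ were arrows, they would form a closed relation path of weight $0$ by \eqref{eq:chord}, contrary to (P). So some $p_x$ factors as $p'p''$ with non-trivial factors. Add to $B_t$ the cone of the identity of a shifted indecomposable projective $P$. Choose $P$ so that the cone has generators $y,y'$ on the side where $p'$ ends, with $dy'=y$ and $|y'|=|x|-|p''|$. Put $\tilde x=x+y'p''$ and $\tilde y=y+\sigma x\cdot p'$. This change of basis has the identity as constant term, and
\[d\tilde x=\tilde y\,p'',\qquad dy'=\tilde y-\sigma x\cdot p'.\]
So the component given by $p_x$ is replaced by a zigzag through $P$ and $P[1]$, and no oriented cycle remains.

In both cases $B_t$ is homotopy equivalent to an iterated extension of a finite list of shifted projectives that does not depend on $t$. It is non-zero in $\per(\Lambda)$ because it is minimal.

\emph{Step 2: $\Hom(B_t,B_{t'}[n])=0$ for all $n$, if $(t,t')$ is generic.} We have $K=0$ by Lemma \ref{lem:chords}. By \eqref{eq:hom}, we need
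\begin{equation}\label{eq:transverse}
t'^{-1}\fp\,t\oplus\fc(\theta_0)=\fg .
\end{equation}
This is an open condition on $(t,t')$, so one solution suffices.

The diagram is a cycle whose edges alternate between $\sigma$ and $\pi$. Choose $\chi\colon E\to\{0,1\}$ taking different values on adjacent ends. Call a matrix unit $\me_{yx}$ \emph{leading} if $x>y$, or if $x=y$ and $\chi(x)=0$. By (O1) and (O2), each element of the basis of $\fp$ given by Lemma \ref{lem:chords} contains exactly one leading matrix unit, and every leading matrix unit occurs once. Thus $\dim\fp=\frac12\dim\fg$. We also have $\dim\fc(\theta_0)=\frac12\dim\fg$, since $\pi$ has no fixed ends. By Lemma \ref{lem:borel}, and because $\me_{xx}+\me_{\pi x,\pi x}\in\fc(\theta_0)$, the leading matrix units span a complement of $\fc(\theta_0)$.

Let $\rk(x)$ be the position of $x$ in $E_{s_x}$. Put $t_x=\lambda^{\chi(x)-\rk(x)}$ and $t'_x=\lambda^{-\rk(x)}$. Then
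\[t'^{-1}\me_{yx}t=\lambda^{\chi(x)+\rk(y)-\rk(x)}\me_{yx}.\]
The exponent is $\le0$ for leading matrix units and $\ge1$ for all others. So $t'^{-1}\fp\,t$ has a basis that is polynomial in $\lambda$ and specializes to the leading matrix units at $\lambda=0$. Hence \eqref{eq:transverse} holds for some $\lambda\ne0$.

\emph{Step 3.} The pairs $(t,t')$ for which both $(t,t')$ and $(t',t)$ satisfy \eqref{eq:transverse} form a dense open subset $V$ of $T\times T$. Choose $t_1,t_2,\dots$ inductively in the open projection of $V$, with $(t_i,t_j)\in V$ for $i\ne j$. If $\per(\Lambda)$ has a silting object, then by Step 1 and (S1) some shift $M$ of it satisfies $M\ge B_t\ge M[\ell]$ for a fixed $\ell$ and all $t$. Now apply Lemma \ref{lem:family}.
\end{proof}

\subsection{The sufficient part of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:closing}
If there is no simple band, then for each $L$ only finitely many indecomposable pre-silting objects of $\per(\Lambda)$ are bounded by $L$.
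\end{lemma}
\begin{proof}
Suppose that there are infinitely many. We construct a simple band.

\emph{Step 1: an infinite diagram.} A path that is longer than the number of sides overlaps itself. So only finitely many triples (side, slope, degree) occur in the diagrams of our objects. By Proposition \ref{prop:presilting}, these diagrams are arbitrarily large. Each is a path or a cycle, so they contain arbitrarily long chains of distinct chords $\{x_j,\sigma x_j\}$ with $x_{j+1}=\pi\sigma x_j$. Record such a chain as the word formed by the triples of the $x_j$.

Consider the bi-infinite words all of whose finite subwords arise in this way. By K\"onig's lemma they form a non-empty, compact, shift-invariant set. By Birkhoff's recurrence theorem, one of them has the property that each of its finite subwords occurs infinitely often. It defines an infinite diagram
\[E=\{x_j,\sigma x_j\mid j\in\Z\},\qquad\pi\sigma x_j=x_{j+1},\]
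with degrees in $[-L,L]$. This diagram has no overlaps and no crossings, since these involve only finitely many ends.

\emph{Step 2: ordering the ends.} For $x\in E$ put
\[\kappa(x)=\bigl(\tau(x),\tau(\pi\sigma x),\tau((\pi\sigma)^2x),\dots\bigr),\]
and compare such sequences lexicographically. Let $x,y\in E_s$. We cannot have both $\kappa(x)>\kappa(y)$ and $\kappa(\pi x)>\kappa(\pi y)$. Otherwise, following the pairs $(x,y)$ and $(\pi x,\pi y)$ until their slopes differ would give a crossing.

Let $\prec$ be the total order on $E$ with $x_i\prec x_j\prec\sigma x_j\prec\sigma x_i$ for all $i<j$. Both $\sigma$ and $\pi$ reverse it. For $x,y\in E_s$ declare $x>y$ if
\[\kappa(x)\ge\kappa(y)\quad\text{and}\quad\kappa(\pi x)\le\kappa(\pi y),\]
and if moreover $x\succ y$ when both are equalities. By the previous paragraph this is a total order on $E_s$. It clearly satisfies (O1) and (O3). It satisfies (O2) because $\kappa(x)=(\tau(x),\kappa(\pi\sigma x))$ and $\kappa(\sigma x)=(-\tau(x),\kappa(\pi x))$.

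\emph{Step 3: a transversal of constant degree.} Choose $\rho\ge1$ such that the largest and the smallest degree in $E$ both occur among the $x_j,\sigma x_j$ with $|j|<\rho$. Let $U$ be the set of ends $y$ on the side of $x_0$ for which $\kappa(y)$ and $\kappa(\pi y)$ agree with $\kappa(x_0)$ and $\kappa(\pi x_0)$, respectively, in their first $\rho$ terms. Then $U$ is an interval for the order, and it is infinite by recurrence. All its ends have the same non-zero slope, so $U\cap\sigma U=\emptyset$.

For $y\in U$, the degrees along the $\rho$ chords in each direction from $y$ are those around $x_0$, translated by $|y|-|x_0|$. By the choice of $\rho$, this translation is zero. So all ends in $U$ have the same degree, and so do all ends in $\sigma U$.

\emph{Step 4: closing up.} Remove the links between $y$ and $\sigma y$ for all $y\in U$, keeping the ends. The diagram falls into pieces, infinitely many of them finite. Each finite piece has its two extremities in $U\cup\sigma U$. If some piece has one extremity in $U$ and the other in $\sigma U$, join them by a new chord. Otherwise there are two consecutive pieces, one with extremities $y<y'$ in $U$ and the other with extremities $v>v'$ in $\sigma U$. In this case join $y$ to $v$ and $y'$ to $v'$.

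By Step 3 the new chords satisfy \eqref{eq:chord}. So in both cases we get a finite connected diagram with no ends of slope $0$, no fixed ends and no overlaps. The restricted orders satisfy (O1) and (O3). They satisfy (O2) because $U$ is an interval and no old chord of the new diagram has an end in $U$. This diagram is a simple band.
\end{proof}

It remains to produce a silting object. We use silting reduction, as was done for smooth gentle algebras in \cite{CJS22,JSW23}. In the next two lemmas we work with $A$ itself.

\begin{lemma}\label{lem:extend}
Assume {\rm(P)}. Let $i$ be a vertex such that every relation path from $i$ to $i$ has positive weight, and put $e=1-e_i$. If $\per(eAe)$ has a silting object, then so does $\per(A)$.
\end{lemma}
\begin{proof}
Let $F$ be the cone of the bimodule map $Ae\otimes^{\mathbf L}_{eAe}eA\to A$. Then $eF$ and $Fe$ are acyclic, and $F$ is the localization of $A$ away from $eA$. By \cite[Theorem 2.1]{Ne92}, $H^n(F)$ is the space of maps $A\to A[n]$ in $\per(A)/\thick(eA)$.

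We claim that $H^n(e_iF)=0$ for $n>0$. Give $A$ a second grading by the number of ordinary arrows in a path, and call it length. Using the bar resolution, $F$ inherits a non-negative length grading. We argue by induction on the length $\ell$. Since $e_i\bar Ae=0$, we have $e_i\bar A\otimes_A^{\mathbf L}F\simeq e_i\bar A$, whose cohomology lies in degree $0$. By (R), the length $\ell$ part of this complex has the subcomplex $(e_iF)_\ell$. The quotient is a finite extension of complexes $(e_jF)_{\ell-r}[w]$, coming from relation paths from $i$ to $j$ of length $r\ge1$ and weight $w$. Those with $j\ne i$ are acyclic. Those with $j=i$ have $w\ge1$, so by induction their cohomology lies in degrees $\le-1$. The long exact sequence proves the claim.

Thus $A$ is silting in $\per(A)/\thick(eA)$. By hypothesis $\thick(eA)\simeq\per(eAe)$ is generated by a pre-silting object. By (P) we have $A^n=0$ for $n\gg0$, so (S4) applies over $\Bbbk[z]$ and gives a silting subcategory of $\per(A)$. Finitely many of its objects generate $A$, and their sum is silting.
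\end{proof}

\begin{lemma}\label{lem:exists}
If condition {\rm(3)} of Theorem \ref{thm:intro} holds, then $\per(A)$ has a silting object.
\end{lemma}
\begin{proof}
If $Q$ has one vertex, each ordinary arrow is a cycle of $\Gamma$ or a closed relation path. By (P) it has degree $\le0$, so $A$ is silting.

Call a hole \emph{small} if it is an orbifold point or a $\circ$-puncture with $m_h=1$. If there are two small holes, then by (3) the only other hole is a $\bullet$-puncture. Then $S$ has no boundary and has Euler characteristic $-1$. Without boundary this Euler characteristic equals $-\#Q_0$, so $Q$ has one vertex.

It therefore suffices to prove the following by induction on $\#Q_0$: \emph{if $S$ has genus zero, satisfies {\rm(P)} and has at most one small hole, then $\per(A)$ has a silting object.} Let $\#Q_0\ge2$. We look for a vertex $i$ as in Lemma \ref{lem:extend} such that each component of $eAe$ satisfies the same hypotheses.

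The surface of $eAe$ is obtained by cutting $S$ along the arc of $i$, collapsing the resulting sides to points, and discarding any polygon that has no sides left. So its components have genus zero, and the remaining cycles of $\Gamma$ keep their degrees. Only the $\circ$-punctures need attention. Note that a relation path turns around a single $\circ$-point, from one arc of $\Delta^*$ to the next.

\emph{Case 1: the arc of some vertex $i$ has two different endpoints.} Then each relation path from $i$ to $i$ is closed, so it has positive weight by (P). If an endpoint lies on the boundary, no new $\circ$-puncture appears. Otherwise the endpoints are $\circ$-punctures or orbifold points $h,h'$. They merge into one $\circ$-puncture with $m=m_h+m_{h'}$, by \eqref{eq:PH}. Since $h$ and $h'$ are not both small, $m\le1$, and equality requires that one of them is small. So the hypotheses are preserved.

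\emph{Case 2: all arcs are loops.} Then there are no orbifold points and, by connectedness, there is only one $\circ$-point. In genus zero the ends of two loops cannot alternate around it. So some arc $i$ has two adjacent ends. The arrow $\alpha$ between them is a loop of $\Gamma$, and its weight is at least $1$ by (P).

If the $\circ$-point lies on the boundary, then $\alpha$ is the only relation path from $i$ to $i$, and no $\circ$-puncture appears. Otherwise all components of $\Gamma$ are cycles, of degree $\le0$. The $2\#Q_0-1$ arrows other than $\alpha$ then form a relation path from $i$ to $i$, of weight $w\ge2\#Q_0-1\ge3$. Every relation path from $i$ to $i$ is a concatenation of this path and $\alpha$, so it has positive weight. The surface of $eAe$ has a single $\circ$-puncture, of weight $w-1\ge2$. Again the hypotheses are preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
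By Proposition \ref{prop:completion}, $\per(A)$ is silting-discrete if and only if $\per(\Lambda)$ is. So (1) implies (2) by Lemmas \ref{lem:curves}, \ref{lem:signs} and \ref{lem:band}.

Next we compare (2) and (3). If $g\ge1$, choose simple closed curves $\gamma,\gamma'$ that meet once. A Dehn twist along one of them changes the winding number of the other by $\pm$ its own winding number, with either sign available. The Euclidean algorithm thus produces a non-separating simple closed curve of winding number zero, and (2) fails. If $g=0$, a simple closed curve separates a set $J$ of holes from its complement, and every $J$ occurs. As in \cite{CJSW25}, formula \eqref{eq:PH} for the subsurface containing $J$ shows that the winding number is $\pm(2-\sum_{h\in J}m_h)$. Hence (2) and (3) are equivalent.

Finally, assume (2) and (3). By Lemma \ref{lem:exists}, $\per(\Lambda)$ has a silting object. By (S1), every interval lies in one of the form $[M,M[\ell]]$. By (S2), the objects in this interval are all bounded by some $L$. By Lemmas \ref{lem:curves} and \ref{lem:closing}, they have only finitely many indecomposable summands altogether. So the interval is finite.
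\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Finite-dimensional algebras}
A finite-dimensional algebra has no $\bullet$-punctures, so Theorem \ref{thm:main} takes a simpler form.

\begin{corollary}\label{cor:smooth}
Let $A$ be a connected finite-dimensional graded skew-gentle algebra that is homologically smooth or non-positively graded. The following are equivalent.
\begin{enumerate}
\item $\per(A)$ is silting-discrete.
\item No simple closed curve on $S$ has winding number zero.
\item $S$ has genus zero and at most one orbifold point, and $\sum_{h\in J}m_h\ne2$ for every set $J$ of boundary components and $\circ$-punctures.
\end{enumerate}
In particular, Theorem \ref{thm:conj} holds.
\end{corollary}
\begin{proof}
If $A$ is smooth, then $\bar A$ is perfect, so by (R) there are no $\circ$-punctures. Thus (P) holds in both cases. Two orbifold points form a set with $\sum m_h=2$. In genus zero, a set of holes has sum $2$ if and only if its complement does. So if there is one orbifold point, it suffices to test the sets that avoid it. Now apply Theorem \ref{thm:main}.
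\end{proof}

\begin{remark}
The numerical condition in \cite[Theorem 1.3(3)]{CJSW25} is stated without the bound on the number of orbifold points, but this bound is needed. Take $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$ with $\alpha\beta=0$, trivial grading, and a special loop at each vertex. The surface is a disc with three orbifold points, and its boundary has $m=1$. No set of boundary components has sum $2$, yet the algebra is not silting-discrete.
\end{remark}

\begin{example}
Let $Q$ have arrows $\alpha\colon1\to2$ and $\beta\colon2\to1$ of degree $0$ and a special loop at $2$, with $\alpha\beta=0=\beta\alpha$. This algebra has infinite global dimension. Its surface is a disc with one $\circ$-puncture and one orbifold point. The values of $m$ at the boundary, the puncture and the orbifold point are $3$, $0$ and $1$. So the algebra is silting-discrete.
\end{example}

\subsection{Ribbon graph orders}
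Suppose that the grading is trivial and that all components of $\Gamma$ are cycles. Then $\Lambda$ is an order over $R$. It is encoded by a ribbon graph $\mathsf G$ whose vertices are the cycles of $\Gamma$. Each non-special vertex of $Q$ gives an edge, and each special one gives a \emph{leg}, that is, a half-edge with a free end.

\begin{corollary}\label{cor:orders}
Let $\mathsf G$ be connected. Then $\per(\Lambda)$ is silting-discrete if and only if either $\mathsf G$ is a tree with at most one leg, or $\mathsf G$ has no legs and exactly one cycle, which has odd length.
\end{corollary}
\begin{proof}
Condition (P) holds, and every $\bullet$-puncture has $m=2$. Let $\mathcal F$ be the set of the other holes, which correspond to the faces and legs of $\mathsf G$. They have $m\le1$, and their total is even. The graphs in the statement are exactly those of genus zero for which $\#\mathcal F=1$, or $\#\mathcal F=2$ and both values of $m$ are odd. For these graphs, a set of holes with sum $2$ contains all of $\mathcal F$ or none of it. So this set or its complement is a single $\bullet$-puncture, and condition (3) of Theorem \ref{thm:intro} holds.

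Consider any other graph of genus zero. If two holes in $\mathcal F$ have $m=1$, then $\#\mathcal F\ge3$, and these two violate (3). Otherwise every subset of $\mathcal F$ has sum at most $1$, and $\mathcal F$ splits into two non-empty sets with even sums $2-2a$ and $2-2b$, where $a,b\ge1$. By \eqref{eq:PH} there are $a+b$ $\bullet$-punctures. Adding $a$ of them to the first set violates (3).
\end{proof}

\begin{remark}
Without legs, the condition in Corollary \ref{cor:orders} is the one found by Adachi, Aihara and Chan for tilting-discrete Brauer graph algebras \cite[Theorem 6.7]{AAC18}. Silting complexes over such orders and over their finite-dimensional quotients are compared in \cite{Ei21,Gn22}. Their condition and the criterion of \cite{CJSW25} thus both appear as instances of the winding number condition in Theorem \ref{thm:intro}.
\end{remark}

\end{document}
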